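# Critical physics of the partly pinned lattice gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the partly pinned (PP) systems obtained by freezing a fraction $x$ of the particles of the attractive lattice gas on $\mathbb Z^d$, without expanding in $x$. We first consider the overlap. Along the critical isochore, down to and including the critical temperature, it lies between two explicit integrals of the bulk structure factor. For $d\ge3$, and at the planar critical point, we determine the overlap and the connected compressibility up to constant factors. Linear response fails at criticality for $d\le4$, and the planar overlap scales as $x^{1/7}$. Second, we consider the random field Ising model equivalent to the PP lattice gas. Its averaged connected correlations decay exponentially at every state point, for every $x>0$. At bulk criticality, its correlation length is of order $x^{-4/7}$ for $d=2$ and $x^{-1/2}$ for $d\ge5$. An exact formula for a frozen wall is also given.

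## I. Introduction

A partly pinned (PP) system is prepared by drawing an equilibrium configuration of a fluid, immobilizing some of its particles, and letting the others equilibrate around them. The construction is widely used to probe confinement and glassiness [1]. To interpret such studies, one needs to know what pinning does to a fluid that is not glassy. This question has been approached from three sides.

The first is liquid-state theory. Krakoviack [2,3] derived Ornstein-Zernike (OZ) equations for the disconnected total correlation function $h_{\rm dis}$, whose value at the origin measures the overlap. For a small pinning fraction $x$, he obtained, in agreement with Ref. [4],
$$h_{\rm dis}(r)\simeq x\rho\,h\otimes h(r),\tag{1}$$
where $\rho$ and $h$ are the bulk density and total correlation function. He also proposed an analogue for frozen walls, used the closure $c_{\rm dis}=0$ at larger $x$, and mapped the PP lattice gas onto a random field Ising model (RFIM). These approximations carry no error estimate, and the behavior of the RFIM was not determined.

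The second is Bayesian inference, since pinned particles are partial observations of a configuration. Renormalization-group arguments indicate that observing the order parameter is a relevant perturbation of a critical point [5]. Galicza and Pete [6] proved that a sparse set of spins can reveal the critical magnetization. Closest to our planar analysis, Huang and Xia [7] observe the critical planar Ising model through Gaussian noise. They show that long disagreement clusters between two conditional samples are unlikely at strong signal, and use this to reconstruct interfaces.

The third is the theory of the RFIM with independent fields. That model orders in three dimensions [8] and has exponentially decaying correlations in two [9]. At the critical temperature of the pure planar model, its crossover length is the field variance to the power $-4/7$ [10]. These results do not apply to PP systems, whose fields inherit the correlations of the bulk.

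Here we obtain rigorous estimates for the PP lattice gas that remain sharp at the liquid-gas critical point. They show that Eq. (1) gives the overlap up to a constant factor once the convolution is cut off at a length $L_x$ fixed by the bulk correlations. In two dimensions and above four, $L_x$ is also the correlation length of the RFIM. We are not aware of earlier proofs of these laws.

Section II sets up the model and the exact relations that we need. Section III treats the overlap and the compressibility, and Sec. IV the decay of correlations. Section V concludes. The planar decay estimate is proved in the Appendix.

## II. Basic properties of the partly pinned lattice gas

Throughout, $|r|$ is the maximum norm, $\Lambda_R(v)=\{r:|r-v|\le R\}$, and $\Lambda_R=\Lambda_R(0)$. The letters $A$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Ag$.

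### A. Homogeneous systems

Each site of $\mathbb Z^d$, $d\ge2$, has an occupancy $n_i=(1+\sigma_i)/2\in\{0,1\}$. With nearest-neighbor attraction $-w$ and chemical potential $\mu$, the bulk state $\nu$ is an Ising model with coupling $K=\beta w/4$ and field $H=\beta(\mu+dw)/2$. At coexistence we take either pure phase.

Each particle is pinned with probability $x<1$. The pinned sites form the matrix $M$, with indicator $m_i$. The law $\nu_M$ of the occupancies given $M$ is the RFIM of Ref. [3], with field $+\infty$ on $M$ and $H+\frac12\ln(1-x)$ elsewhere. An overbar denotes the average over the preparation, and a semicolon a covariance. The connected correlation function and the connected compressibility are
$$C_x(r)=\overline{\nu_M(\sigma_0;\sigma_r)},\qquad \kappa_x=\sum_rC_x(r).$$

The *critical isochore* is the line $H=0$, $K\le K_c$, on which $\rho=1/2$. There we set
$$G(r)=\nu(\sigma_0\sigma_r),\qquad Q_x(r)=G(r)-C_x(r)=\overline{\nu_M(\sigma_0)\nu_M(\sigma_r)},\qquad q_x=Q_x(0).$$
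The bulk total correlation function is $h(r)=G(r)-2\delta_{r0}$.

The fluid occupancy $n_i-m_i$ has mean $\rho_{\rm f}=(1-x)/2$ and total covariance $\rho_{\rm f}\delta_{r0}+\rho_{\rm f}^2h(r)$. Removing the connected part $C_x/4$ leaves $\rho_{\rm f}^2h_{\rm dis}$, so that
$$(1-x)^2h_{\rm dis}(r)=(1-x)^2G(r)-C_x(r)+2x(1-x)\delta_{r0}.\tag{2}$$
In particular, $h_{\rm dis}(0)=(q_x-x^2)/(1-x)^2$.

By a *ferromagnet* we mean an Ising measure on a finite graph with nonnegative couplings and arbitrary, possibly infinite, fields. We write $\nu^{U\pm}$ for the measure with the spins of $U$ set to $\pm1$. Besides the inequalities of Fortuin-Kasteleyn-Ginibre (FKG) and Griffiths, we use a theorem of Ding, Song, and Sun (DSS) [11]:

> In a ferromagnet, the influence $\nu^{U+}(\sigma_j)-\nu^{U-}(\sigma_j)$ and the covariance $\nu(\sigma_i;\sigma_j)$ are largest when all fields vanish.

On $\mathbb Z^d$, $\nu_M$ is the martingale limit of the laws conditioned on $M\cap\Lambda_R$. Each of those is a limit of ferromagnets, so the inequalities carry over.

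### B. Variation with the pinning fraction

Let $\nu$ be any ferromagnet, and give each site its own pinning fraction $x_z$. For increasing observables $F$ and $F'$, put $\Gamma=\overline{\nu_M(F)\nu_M(F')}$. Note that $\overline{\nu_M(F;F')}=\nu(FF')-\Gamma$.

Condition on the matrix away from $z$. Let $p$ be the resulting mean of $n_z$, and let $\Delta_zF\ge0$ be the change in the mean of $F$ when $n_z$ goes from 0 to 1. Observing $m_z$ replaces $p$ by 1 with probability $x_zp$, and by $p(1-x_z)/(1-x_zp)$ otherwise. The new value has variance $x_zp(1-p)^2/(1-x_zp)$. Hence
$$\frac{\partial\Gamma}{\partial x_z}=\overline{\Delta_zF\,\Delta_zF'\,\frac{p(1-p)^2}{(1-x_zp)^2}}.$$
The average of $\nu_M(F;n_z)$ over $m_z$ is $(1-x_z)\Delta_zF\,p(1-p)/(1-x_zp)$. Since $1-p\le1-x_zp$, we get
$$0\le\frac{\partial\Gamma}{\partial x_z}\le\frac{\overline{\nu_M(F;n_z)\,\Delta_zF'}}{1-x_z}.\tag{3}$$
For $F=F'$, the Cauchy-Schwarz inequality also gives
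$$\frac{\partial\Gamma}{\partial x_z}\ge\Big[\overline{\nu_M(F;n_z)}\Big]^2.\tag{4}$$
This calculation is an instance of stochastic localization [12]. Combining such a flow with the DSS theorem is an idea of Bauerschmidt and Dagallier [13].

By Eq. (3), averaged covariances of increasing observables decrease when any $x_z$ is raised. In particular,
$$0\le C_x(r)\le C_s(r)\le C_0(r),\qquad 0\le s\le x.\tag{5}$$

On the critical isochore, DSS gives $\Delta_z\sigma_r\le2G(z-r)$. Raise the pinning fraction from $s$ to $s'$ one site after another. Equation (3) and the monotonicity just noted yield
$$Q_{s'}(r)-Q_s(r)\le\frac{s'-s}{1-s'}\sum_zC_s(z)G(z-r).$$

Let $\theta(R)$ be the zero-field magnetization at the center of $\Lambda_R$ with up boundary conditions. It tends to zero for $K\le K_c$ [14]. Conditioning on the spins outside $\Lambda_R$ shows that $\limsup_{s\to0}q_s\le\theta(R)^2$ for every $R$, so $Q_s\to0$ as $s\to0$. Summing the increments, we obtain
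$$Q_x(r)\le\int_0^x\frac{ds}{1-s}\sum_zC_s(z)G(z-r).\tag{6}$$

### C. Heterogeneous systems

Suppose instead that the half-space $r_1\le0$ is frozen, in a box symmetric about the plane $r_1=0$. By the Markov property, the fluid density at a site $a$ is the conditional mean of $n_a$ given the occupancies in that plane. By symmetry, this equals the conditional mean at the mirror image $a^*$. The two sides are independent given the plane, so
$$h_{\rm dis}(a,b)=h(a,b^*),\qquad a_1,b_1\ge1.\tag{7}$$
This is the computation behind reflection positivity [15]. It holds at every temperature and distance.

Equation (30) of Ref. [3] states that, far from the wall, $h_{\rm dis}(a,b)=\rho\sum_{u_1\le0}h(a-u)h(u-b)$. Equation (7) shows that this is not asymptotically exact. For the half-filled chain, $h(r)=\lambda^{|r|}$ for $r\ne0$, with $\lambda=\tanh K$. The exact value is $\lambda^{a+b}$, whereas the proposed formula gives $\frac12\lambda^{a+b}\cosh^2K$. The decay rate is right, but the error in the amplitude persists at all distances.

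## III. Overlap and disconnected correlation functions up to the critical point

This Section concerns the critical isochore. We first bound the overlap in terms of the bulk structure factor, and then extract its order of magnitude.

### A. Bounds from the structure factor

Let $\hat G(k)$ be the spectral density of the bulk spins. It exists also at $K_c$, by the infrared bound [15] and the absence of long-range order. Write $\int_k=\int_{[-\pi,\pi]^d}d^dk/(2\pi)^d$ and $t=x/[2(1-x)]$.

**Result 1.** *For all $d\ge2$, $K\le K_c$, and $0<x<1$,*
$$q_x^{\rm lin}\equiv\int_k\frac{t\hat G^2}{1+t\hat G}\;\le\;q_x\;\le\;2\int_k\hat G\,\ln(1+t\hat G).\tag{8}$$

To prove this, introduce $y_i=2m_i/x-1$. Given the original configuration, the $y_i$ are independent with means $\sigma_i$. Their covariances are
$$\overline{\sigma_iy_j}=G(i-j),\qquad\overline{y_iy_j}=G(i-j)+\delta_{ij}/t.$$
A conditional mean has a smaller mean-square error than any linear estimate. Estimating $\sum_{\Lambda_R}\sigma_i$ by $\sum_{\Lambda_R}y_i$, letting $R\to\infty$, and using $C_x\ge0$, we get
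$$\kappa_x\le1/t\le2/x.\tag{9}$$
Thus $C_x$ is summable. Using instead the optimal linear filter $t\hat G/(1+t\hat G)$ gives
$$\hat C_x(k)\le\frac{\hat G(k)}{1+t\hat G(k)}.\tag{10}$$
The lower bound in Eq. (8) follows from $q_x=\int_k(\hat G-\hat C_x)$. For the upper bound, take $r=0$ in Eq. (6), apply Parseval's identity and Eq. (10), and integrate using $dx/(1-x)\le2\,dt$.

Inserted in Eq. (2), the inequality (10) becomes
$$\hat h_{\rm dis}(k)\ge\frac{x\rho\,\hat h(k)^2}{1+x\rho\,\hat h(k)}.$$
The right side is the solution of the OZ equation of Refs. [2,3] for $c_{\rm dis}=0$ and the exact bulk $h$. That closure is therefore the best linear estimate, and it corresponds to $q_x^{\rm lin}$.

The estimate based on $y_0$ alone shows that $q_x^{\rm lin}\ge x/(2-x)$. Equation (2) then gives $q_x\le h_{\rm dis}(0)\le4q_x$ for $x\le1/2$, and likewise within the closure.

### B. Scaling of the overlap and compressibility

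Define
$$\chi(L)=\sum_{|r|\le L}G(r),\qquad B(L)=\sum_{|r|\le L}G(r)^2.$$
Let $L_x$ be the smallest integer $L\ge1$ with $x\chi(L)\ge1$, and let $L_x=\infty$ if there is none.

**Result 2.** *Let $d\ge3$ and $K\le K_c$, or $d=2$ and $K=K_c$. Uniformly in $K$ and in $0<x\le1/2$,*
$$h_{\rm dis}(0)\asymp q_x\asymp q_x^{\rm lin}\asymp x\,B(L_x),\qquad\kappa_x\asymp\min\{\chi(\infty),\,1/x\}.\tag{11}$$

*Bulk input.* We need only the regularity estimate
$$G(r)\le A\,\frac{\chi(L)}{L^d}\Big(\frac L{|r|}\Big)^{1/4},\qquad|r|\ge L\ge1.\tag{12}$$
For $d=2$, it follows from $G(r)\asymp|r|^{-1/4}$ [16].

For $d\ge3$, the Messager–Miracle-Solé inequality [17] states that $G(r)\le G(r')$ when $|r|\ge d|r'|$. Hence $G(r)\le A\chi(|r|)/|r|^d$. The sliding-scale infrared bound [18] states that $\chi(R)/R^2\le(A/K)\chi(L)/L^2$ for $R\ge L\ge1$ and $K\le K_c$. The factor $1/K$ can be dropped, because $\chi(\infty)\le2$ at small $K$. Together, these give Eq. (12) with the better exponent $d-2$.

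Summing Eq. (12), we also have
$$\chi(R)\le A(R/L)^d\chi(L),\qquad R\ge L\ge1.\tag{13}$$

*Lower bound on the overlap.* Estimate $\sigma_0$ by a multiple of $Y=\sum_{|r|\le L}G(r)y_r$. We have $\overline{\sigma_0Y}=B(L)$ and $\overline{Y^2}\le B(L)[1/t+\chi(2L)]$. Therefore
$$q_x^{\rm lin}\ge\frac{B(L)}{1/t+\chi(2L)}.$$
By Eq. (13) and the minimality of $L_x$, $\chi(2L_x)\le A/x$. Taking $L=L_x$ gives $q_x^{\rm lin}\ge c\,xB(L_x)$.

*Upper bound on the overlap.* If $L_x=\infty$, Eqs. (5) and (6) give $q_x\le2xB(\infty)$. Otherwise put $L=L_x$ and $g=\chi(L)/L^d$, and split the sum in Eq. (6) at the radius $R=L(x/s)^{1/(2d)}$. Use $C_s\le G$ inside, Eq. (9) outside, and Eq. (12) beyond $L$. This gives
$$\sum_zC_s(z)G(z)\le B(L)+Ag^2L^d\Big(\frac xs\Big)^{1/2}+\frac{Ag}s\Big(\frac sx\Big)^{1/(8d)}.$$
Integration over $s$ yields $q_x\le A[xB(L)+xg^2L^d+g]$. Now $g\le xg^2L^d$, because $x\chi(L)\ge1$. Also $g^2L^d\le3^dB(L)$ by the Cauchy-Schwarz inequality. Hence $q_x\le A\,xB(L_x)$.

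*Compressibility.* The upper bound follows from Eqs. (5) and (9). For the lower bound, take any integer $L\ge1$ with $x\chi(L)\le1$. Put
$$\Phi(z)=\sum_{|r|\le L}G(z-r),\qquad u=s\chi(L),\qquad R=2Lu^{-1/(4d)}.$$
For $|z|\le R$, we have $\Phi(z)\le\chi(2R)$. For $|z|>R$, Eq. (12) gives $\Phi(z)\le A\chi(L)u^{1/(16d)}$. By Eqs. (5), (9), and (13),
$$\sum_zC_s(z)\Phi(z)\le A\chi(L)^2\big[u^{-1/2}+u^{1/(16d)-1}\big].$$
Equation (6) then yields
$$\sum_{|r|\le L}Q_x(r)\le A\chi(L)\,[x\chi(L)]^{1/(16d)}.$$
So there is a constant $c_0>0$ such that $\kappa_x\ge\chi(L)/2$ whenever $x\chi(L)\le c_0$.

If this condition holds for all $L$, let $L\to\infty$. If it holds for finitely many, take the largest, for which $\chi(L)\ge c/x$ by Eq. (13). If it holds for none, then $x\ge c$. In that case $\kappa_x\ge C_x(0)\ge c$ suffices, and this bound holds because an unpinned spin feels a bounded field. Equation (11) is proved.

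### C. Discussion

According to Eq. (1), the overlap is of order $xB(\infty)$. Equation (11) confirms this throughout the range $x\chi(\infty)<1$, and identifies the cutoff needed beyond it. It also shows that the closure $c_{\rm dis}=0$ gives the overlap within a bounded factor, even at the three-dimensional critical point.

At $K_c$, we have $\chi(\infty)=\infty$, so $\kappa_x\asymp1/x$ in every dimension. Duminil-Copin and Panis [19] proved that $G(r)\asymp|r|^{2-d}$ for $d\ge5$, and that $B(\infty)=\infty$ for $d=3,4$. Linear response thus fails, in the sense that $h_{\rm dis}(0)/x\to\infty$, precisely when $d\le4$. The orders of magnitude at $K_c$ are as follows.

| Dimension | $L_x$ | $h_{\rm dis}(0)$ |
|---|---|---|
| $d=2$ | $x^{-4/7}$ | $x^{1/7}$ |
| $d=3$ (conditional) | $x^{-1/(2-\eta)}$ | $x^{(1+\eta)/(2-\eta)}$ |
| $d\ge5$ | $x^{-1/2}$ | $x$ |

The second row assumes $G(r)\asymp|r|^{-1-\eta}$ with $\eta<1/2$, which is expected but unproved. The accepted value $\eta\approx0.036$ gives an overlap exponent near $0.53$. Equation (11) itself needs no such assumption.

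## IV. Connected correlations of the random field model

We now consider the range of the correlations in the RFIM, over the whole bulk phase diagram.

### A. Exponential decay

**Result 3.** *For every $d\ge2$, every state point $(K,H)$, and every $0<x<1$, the function $C_x(r)$ decays exponentially. At the critical point, for $d=2$ or $d\ge5$ and $0<x\le1/2$,*
$$C_x(r)\le A\,G(r)\,e^{-c|r|/L_x},\tag{14}$$
*and the correlation length $\xi_x=[\sum_r|r|^2C_x(r)/\kappa_x]^{1/2}$ satisfies $\xi_x\asymp L_x$.*

Away from the critical point, the bulk function $C_0$ decays exponentially [20], and Eq. (5) applies.

At the critical point, we compare with a dilute magnet. Whatever happens at the other sites, a site is pinned with probability at least $p_0x$, where $p_0=1/(1+e^{4dK_c})$. Thus $M$ stochastically dominates an independent set of sites of that density. By DSS, $\nu_M(\sigma_0;\sigma_r)$ is at most the zero-field correlation on the lattice with $M$ removed.

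Assign to each site its $d$ bonds in the positive directions, and delete bonds independently with probability $p_0x/d$. The sites that lose one of their own bonds form an independent set of density at most $p_0x$. By Griffiths' inequality, $C_x$ is therefore bounded by the mean correlation of this bond-diluted model.

A zero-field correlation depends on the variable $\tau=\tanh K_e$ of a bond $e$ through an increasing function $(a_1+a_2\tau)/(1+a_3\tau)$ with $a_3\ge0$. Such a function is concave. Applying Jensen's inequality bond by bond, as is usual for dilute magnets, we get
$$C_x(r)\le G_{K'}(r),\qquad\tanh K'=(1-p_0x/d)\tanh K_c,\tag{15}$$
where $G_{K'}$ is the bulk correlation at coupling $K'$. To justify the infinite-volume limit, first pin only in a finite box, which can only increase $C_x$. Then enlarge the box, using uniqueness of the Gibbs state at $K'<K_c$.

Equation (15) proves exponential decay. For $d\ge5$, it is known [19] that $G_{K'}(r)\le A|r|^{2-d}e^{-c\sqrt{K_c-K'}\,|r|}$. Since $K_c-K'\ge cx$, Eq. (14) follows. For $d=2$, dilution only gives a length of order $1/x$. The sharp estimate (14) is derived in the Appendix.

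Finally, Eq. (14) and $\kappa_x\asymp1/x$ give $\xi_x\le AL_x$. Conversely, the power law of $G$ implies $\sum_{|r|\le cL_x}C_x(r)\le\chi(cL_x)\le\kappa_x/2$ for small enough $c$. Hence $\xi_x\ge cL_x$.

### B. Discussion

Unlike a generic RFIM, the PP lattice gas has no state point at which the averaged connected correlations become long-ranged. The bulk singularities remain visible in sample-averaged quantities, because they are stored in the statistics of the matrix. At $K_c$, the whole power-law tail of $h$ is carried by $h_{\rm dis}$.

The length $L_x$ is much larger than the distance $x^{-1/d}$ between pinned particles. Pinning can thus produce a diverging static length and a singular overlap in a system with no glassiness.

## V. Conclusion

For the PP lattice gas, we have replaced the weak-pinning formula for the overlap by two-sided estimates that hold up to the critical point. We have shown that the associated RFIM always has exponentially decaying averaged connected correlations, and found its critical correlation length for $d=2$ and $d\ge5$. We have also replaced the asymptotic wall formula by an exact one.

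Three limitations remain. The scaling laws determine orders of magnitude, not amplitudes. For $d=3,4$, we have not proved that $L_x$ is the exponential decay length. Lastly, our upper bounds rely on ferromagnetic inequalities and do not extend to continuum fluids.

## Appendix: Derivation of Eq. (14) in two dimensions

Here $d=2$ and $K=K_c$. We use three known properties of the bulk model.

* (a) One has $\theta(R)\le AR^{-1/8}$. In the Fortuin-Kasteleyn representation, the annulus $\Lambda_{2R}\setminus\Lambda_R$ is crossed with probability at most $1-c$, for any boundary conditions [16].
* (b) For each $\epsilon>0$, there are $b$ and $\ell_0$ with the following property for $\ell\ge\ell_0$. In the uniform field $b\ell^{-15/8}$, a circuit of up spins in $\Lambda_{2\ell}\setminus\Lambda_\ell$ surrounds $\Lambda_\ell$ with probability at least $1-\epsilon$. This follows from the necklace construction of Camia, Jiang, and Newman [21].
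* (c) In zero field, $\langle e^X\rangle\le e^{\langle X^2\rangle/2}$ for any nonnegative linear combination $X$ of spins [22].

The plan is to show that a long disagreement between two copies of the system would make the matrix too informative about a single boundary spin. Constants that depend on $\epsilon$ are written $A_\epsilon$.

### 1. Disagreement percolation

Take two independent copies of a ferromagnet $\nu$, each with its Edwards-Sokal bonds, and call $\Pi$ their law. Write $U\leftrightarrow V$ if $U$ and $V$ are joined by a path on which the copies have opposite spins at every site, and every bond is open in at least one copy. The sign of $\sigma-\sigma'$ is constant along such a path.

We use three facts from Aizenman, Harel, and Peled [9]. The law $\Pi$ is a Markov field. It is invariant under exchanging the copies on a disagreement cluster that does not touch the boundary. A connection with $\sigma>\sigma'$ is most likely when the first copy has up and the second has down boundary conditions.

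For a site $o\notin U$, let
$$\omega(U)=\nu^{U+}(n_o)-\nu^{U-}(n_o).$$
This quantity increases with $U$ and does not depend on the fields in $U$. If $F$ depends only on the spins in $U$, then
$$|\nu(n_o;F)|\le\|F\|_\infty\,\Pi(o\leftrightarrow U),\qquad\Pi(o\leftrightarrow U)\le2\omega(U).\tag{A1}$$
Indeed, $2\nu(n_o;F)$ is the mean of $(n_o-n_o')[F(\sigma)-F(\sigma')]$, and the exchange cancels the contribution of clusters that miss $U$. The same cancellation identifies $\omega(U)$ with the probability of $o\leftrightarrow U$ under opposite boundary conditions on $U$. The third fact, used once for each sign, then gives the second inequality.

### 2. Mixing in arbitrary fields

Let $Z(\eta,\tau)$ be the partition function of the annulus $\Lambda_{2R}\setminus\Lambda_R$, in any fields, with spins $\eta$ inside and $\tau$ outside. Put
$$I(\eta,\tau)=\ln\frac{Z(\eta,\tau)Z(-,-)}{Z(\eta,-)Z(-,\tau)}.$$
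By FKG, $0\le I(\eta,\tau)\le I(+,+)$.

Merge $\Lambda_R$ into one spin. For a suitable field on that spin, the influence of the outer boundary on it equals $2\tanh[I(+,+)/4]$. By DSS, this is at most the zero-field influence. The latter is twice a crossing probability, hence at most $2(1-c)$ by (a). So $I\le A$, and we obtain:

**(M)** *Whatever the fields, changing the spins outside $\Lambda_{2R}$ alters the conditional law inside $\Lambda_R$ by a density between $1/A$ and $A$. The same holds with inside and outside exchanged.*

In particular, the law of the spins outside $\Lambda_{16\ell}$ under $\nu^{\Lambda_{8\ell}\pm}$ has a density $F_\pm\le A$ with respect to $\nu$. This density depends only on the adjacent layer of spins. For $o\notin\Lambda_{17\ell}$, we have $\omega(\Lambda_{8\ell})=\nu(n_o;F_+-F_-)$. Covering the layer with boxes and using Eq. (A1) gives
$$\omega(\Lambda_{8\ell})\le A\sum_{v\in\ell\mathbb Z^2\cap\Lambda_{16\ell}}\omega(\Lambda_\ell(v)).\tag{A2}$$

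### 3. Influence in a box without field

Suppose that the fields vanish in $\Lambda_{8\ell}$, with $\ell\ge\ell_0$ and $o\notin\Lambda_{8\ell}$. Put $S=\sum_{\Lambda_{8\ell}}\sigma_z$. We claim that
$$\omega(\Lambda_\ell)\le A\epsilon\,\omega(\Lambda_{8\ell})+A_\epsilon\,\ell^{-15/8}\,\nu(n_o;S).\tag{A3}$$

Let $X=b\ell^{-15/8}\sum_{\Lambda_{4\ell}}\sigma_z$ and $W=e^X$, and let $\nu^W$ be $\nu$ reweighted by $W$. By (b) and (M), the up circuit is present with $\nu^W$-probability at least $1-A\epsilon$.

When it is present, condition on the innermost such circuit. By FKG, the mean of $n_o$ is then at least $\nu^{\Lambda_\ell+}(n_o)$. When it is absent, that mean is still at least $\nu^{\Lambda_{8\ell}-}(n_o)$. Hence
$$\nu^{\Lambda_\ell+}(n_o)-\nu(n_o)\le A\epsilon\,\omega(\Lambda_{8\ell})+\frac{\nu(n_o;W)}{\nu(W)}.$$

In the bulk, $\langle W\rangle\ge1$ and $\langle X^2\rangle\le Ab^2$. By (M) and (c), it follows that $\nu(W)\ge c$ and $\nu(W^2)\le A_\epsilon$.

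For $D>0$, split $W=\min(W,D)+(W-D)_+$. The function $DX-\min(W,D)$ is increasing, so FKG controls the first part. The conditional mean of $n_o$ given the box varies by at most $\omega(\Lambda_{8\ell})$, which controls the second. We get
$$\nu(n_o;W)\le Db\,\ell^{-15/8}\nu(n_o;S)+\omega(\Lambda_{8\ell})\,\nu(W^2)/D.$$
Choose $D$ so that $\nu(W^2)/D\le\epsilon$. Adding the same estimate with all spins reversed proves Eq. (A3).

### 4. A finite-size criterion

We first note that
$$\overline{\omega_M(U)}\ \text{ does not increase when pinning fractions are raised.}\tag{A4}$$
The argument is Föllmer's, as used in Ref. [23]. The quantity $\nu_M^{U+}(n_o)$ increases with $M\setminus U$. The set $M\setminus U$ is stochastically larger when drawn from $\nu^{U+}$ than from $\nu$, and in that case the average is exactly $\nu^{U+}(n_o)$. Thus $\overline{\nu_M^{U+}(n_o)}\le\nu^{U+}(n_o)$, with the reverse inequality for $U-$. Raising the fractions amounts to pinning $\nu_M$ a second time, so Eq. (A4) follows.

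*An auxiliary system.* Consider the ferromagnet on $\Lambda_{6L}$ with zero field in $\Lambda_{3L}$ and arbitrary fields in the rest of the box. Merge all exterior sites into one site $o$, with a field chosen so that $\nu(n_o)=1/2$. Pin a fraction $s\le1/2$ of the particles in $\Lambda_{3L}$.

Let $\ell=\lfloor c_1s^{-4/7}\rfloor$, with $c_1$ to be fixed, and assume $\ell_0\le\ell\le L/20$. For $v\in\ell\mathbb Z^2$, define
$$\Omega_v=\overline{\omega_M(\Lambda_\ell(v))},\qquad a_z=\overline{\nu_M(n_o;n_z)},\qquad\Gamma(s)=\overline{\nu_M(n_o)^2}.$$

Fix $v\in\Lambda_{2L}$, and let $M^\circ$ refer to the ensemble with no pinning in $\Lambda_{8\ell}(v)$. Let $S$ be the total spin of that box. In zero field, $\langle\sigma_y\sigma_z\rangle\le A(1+|y-z|)^{-1/4}$ within the box, as one sees from (a) by conditioning outside disjoint boxes around $y$ and $z$. By DSS, $\Delta_zS\le A\ell^{7/4}$. Equation (3) then gives
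$$\overline{\nu_{M^\circ}(n_o;S)}-\overline{\nu_M(n_o;S)}\le As\ell^{7/4}\,\overline{\nu_{M^\circ}(n_o;S)}.$$
Fix the absolute constant $c_1$ so that $As\ell^{7/4}\le1/2$. Removing the pinning from the box then at most doubles this covariance.

By Eq. (A4), $\Omega_v$ is at most its value for $M^\circ$, to which Eq. (A3) applies. The influence $\omega(\Lambda_{8\ell}(v))$ is the same for $M^\circ$ and $M$, and we bound it by Eq. (A2) for $M$. The result is
$$\Omega_v\le A\epsilon\sum_{|v'-v|\le16\ell}\Omega_{v'}+A_\epsilon\ell^{-15/8}\sum_{z\in\Lambda_{8\ell}(v)}a_z.$$

Sum over $v\in\Lambda_{2L}$. At most $AL/\ell$ terms have $v'\notin\Lambda_{2L}$, and each of these $\Omega_{v'}$ is at most 1. For small $\epsilon$, the other $\Omega_{v'}$ can be absorbed on the left. Equation (4) gives $\sum_{\Lambda_{3L}}a_z^2\le\Gamma'(s)$. By the Cauchy-Schwarz inequality,
$$\sum_{v\in\Lambda_{2L}}\Omega_v\le A\epsilon\,\frac L\ell+A_\epsilon\,\ell^{-15/8}L\,\sqrt{\Gamma'(s)}.$$

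A path from $o$ to $\Lambda_L$ meets at least $cL/\ell$ of these boxes. At any pinning fraction $x\ge s$, Eqs. (A1) and (A4) therefore imply
$$\overline{\Pi_M(o\leftrightarrow\Lambda_L)}\le A\,\frac\ell L\sum_{v\in\Lambda_{2L}}\Omega_v\le A\epsilon+A_\epsilon\sqrt{s\,\Gamma'(s)},\tag{A5}$$
where we used $\ell^{-7/4}\asymp s$.

Given $N>1$, take $L=\lceil20c_1(N/x)^{4/7}\rceil$. For $x$ below some $x_0(\epsilon)$, every $s\in[x/N,x]$ is then admissible. Since $0\le\Gamma\le1$, one of these values satisfies $s\Gamma'(s)\le1/\ln N$. Choosing $\epsilon$ small and then $N$ large makes the right side of Eq. (A5) as small as we wish, uniformly in the fields.

*Return to the PP system.* Let $P_v(M)$ be the probability that a disagreement path joins the exterior of $\Lambda_{6L}(v)$ to $\Lambda_L(v)$, when the two copies have opposite uniform boundary conditions. It depends only on $M\cap\Lambda_{6L}(v)$.

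Condition on the spins and the matrix outside $\Lambda_{6L}(v)$, and on the matrix in $\Lambda_{6L}(v)\setminus\Lambda_{3L}(v)$. Apart from the boundary condition, this gives an auxiliary system. By (M), the law of the remaining matrix has density at most $A$ relative to the auxiliary law.

Again by (M), the auxiliary mean $\nu_M(n_o)$ lies in $[c,1-c]$. Hence $\Pi_M(o\leftrightarrow\Lambda_L)\ge cP_v(M)$. We conclude that for any $\delta>0$ and all small enough $x$, there is $L\asymp x^{-4/7}$ such that
$$\mathbb E\big[P_v(M)\,\big|\,\text{spins and matrix outside }\Lambda_{6L}(v)\big]\le\delta.\tag{A6}$$
The constants here depend on $\delta$, which we now fix as $1/(240e)$.

### 5. Exponential decay

By monotonicity in the $x_z$, we may restrict pinning to $\Lambda_{2|r|}$. We work in a large finite system, whose size is sent to infinity at the end.

Let $k=\lfloor|r|/(30L)\rfloor\ge1$, and suppose that $0\leftrightarrow r$. Starting from $v_0=0$, let $v_{i+1}$ be a point of $L\mathbb Z^2$ nearest to the last site of the path in $\Lambda_{15L}(v_i)$. There are at most 120 possibilities at each step.

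The points $v_0,\dots,v_k,r$ are at mutual distances of at least $14L$. The path crosses the annuli around $v_1,\dots,v_k$, and it leaves $\Lambda_L(0)$ and $\Lambda_L(r)$.

Given $M$, apply the Markov property in these disjoint boxes. Each crossing has conditional probability at most $2P_{v_i}(M)$. Each of the two end connections has conditional probability at most $2\theta(L)$, by Eq. (A1) and DSS. Averaging over $M$ with Eq. (A6), one box at a time, gives
$$C_x(r)\le A\,\theta(L)^2(240\,\delta)^k\le A\,L^{-1/4}e^{-|r|/(30L)}\le A\,G(r)\,e^{-|r|/(60L)}.$$
For $|r|<30L$, the last bound follows from $C_x\le G$. For $x$ bounded away from zero, we use Eq. (5) with a fixed small $s$. Since $L\asymp L_x\asymp x^{-4/7}$, this proves Eq. (14).
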